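# Anisotropic flow coefficients in O+O collisions at second order in the parton cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the flow harmonics of a boost-invariant parton cascade, of the kind used in AMPT, through second order in the cross section. The initial transverse density is arbitrary, and all gain and loss terms are kept. For small-angle scattering the second-order term reduces to an elementary three-point kernel. At fixed geometry $v_2$ starts at first order in the multiplicity, whereas $v_3$ and $v_4$ start at second order. For a smooth overlap region we obtain the logarithmically enhanced $v_3$ response in closed form. For identical narrow $\alpha$ clusters we obtain the complete leading $v_3$. A triangle and a face-on tetrahedron have equal triangularity, yet their triangular flows have opposite signs for every initial spectrum.

PACS numbers: 25.75.-q, 25.75.Ld

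## 1. Introduction

Nuclear collisions at RHIC and the LHC create quark–gluon matter that expands collectively. Rescattering in this matter converts the shape of the collision zone into an azimuthal modulation of the emitted particles [1]. The modulation is described by $V_n=\langle e^{in\phi}\rangle$ and $v_n=|V_n|$, where $n=2,3,4$ label elliptic, triangular and quadrangular flow.

Oxygen collisions are well suited to studying how this conversion sets in. Singh, Ashraf, Khan, Rana and Kabana [2] simulated O+O collisions at 7 TeV with the AMPT model [3]. They found that $v_2$, $v_3$ and $v_4$ depend weakly on multiplicity and that $v_2$ rises with $p_T$. Flow has since been measured at 5.36 TeV [4], and it has been computed numerically in hydrodynamics [5] and kinetic theory [6].

Analytical control comes from expanding in the number of collisions. The first order has been studied extensively [7–12], including an application to O+O [11], and its decomposition into pairs of sources goes back to Filip [13]. First order is not sufficient for the odd harmonics. Bachmann et al. [14] showed that the loss term gives no odd flow at this order if the initial spectrum is independent of position. Their simulations with the full collision term could not distinguish a linear from a quadratic growth of $v_3$. The closest higher-order calculation is that of Borghini, Borrell and Roch [15]. It is two-dimensional, omits the gain term and is a Taylor series in time. We know of no earlier calculation of the final flow at second order with a collision term that conserves energy and momentum.

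The purpose of this paper is to provide that calculation and to apply it to O+O geometries. The general result is given by Eqs. (8) and (10), and its closed small-angle form by Eq. (14).

## 2. Methodology

This section specifies the cascade and then reduces its first two orders to integrals over emission points.

### 2.1 The parton cascade

The partonic stage of AMPT [3,16] models the Boltzmann equation for elastic scattering with classical statistics. We take massless partons and write $dP=d^2p_T\,dy$. For a test function $F(X,p)$ the equation reads

$$
\partial_\mu\!\int\! dP\,p^\mu fF-\int\! dP\,f\,p\!\cdot\!\partial_XF=\frac12\int\! dP\,dK\,(p\!\cdot\! k)f_pf_k\,\mathcal DF, \tag{1}
$$

$$
\mathcal DF(p,k)=\int d\sigma\,[F(p')+F(k')-F(p)-F(k)].
$$

Partons are emitted at proper time $\tau=0$, uniformly in rapidity and isotropically in azimuth. Their transverse density per unit rapidity is $\rho(x)$, with $N=\int\rho$. We take $\rho$ to be smooth, with compact support or Gaussian decay.

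The normalized spectrum $G(p_T)$ is the same at every point and vanishes below some $p_0>0$. Brackets $\langle\cdot\rangle$ in the formulas below average over this spectrum, independently for each parton, and $M_m=\langle p_T^m\rangle$. Collisions begin at $\tau_0>0$.

Transverse vectors are also treated as complex numbers, and $e=e^{i\phi}$. Free streaming keeps $y$ equal to the space-time rapidity $\eta$, so that

$$
\int dP\,f^{(0)}F=\frac1\tau\int\frac{d\phi}{2\pi}\,\rho(x-\tau e)\,\Big\langle \frac{F}{p_T}\Big\rangle_{y=\eta}. \tag{2}
$$

The AMPT cross section is $d\sigma/dt\simeq9\pi\alpha_s^2/[2(t-\mu^2)^2]$. For $s\gg\mu^2$ it is forward peaked, and to leading logarithmic accuracy Eq. (1) becomes the Landau equation [17]. The coupling of that equation is

$$
\kappa=\frac14\int q^2d\sigma\simeq\frac{9\pi}{8}\alpha_s^2\ln\frac{s}{\mu^2},
$$

where $q$ is the kick transverse to the pair. As usual, the logarithm is held fixed. Expanding $p'=p+q+(q^2/s)(k-p)$ to second order gives

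$$
(p\!\cdot\! k)\,\mathcal DF=\kappa\,[\mathcal L_kF(p)+\mathcal L_pF(k)],
$$

$$
\mathcal L_k=2(k-p)\!\cdot\!\partial_p+[2p^\mu k^\nu-(p\!\cdot\! k)g^{\mu\nu}]\,\partial_{p^\mu}\partial_{p^\nu}. \tag{3}
$$

This operator conserves particle number, energy and momentum. We refer to it as the small-angle cascade.

Define $\nabla=(\partial_y,\partial_\phi)$, $D=p_T\partial_{p_T}$ and

$$
\omega=\frac{p\cdot k}{p_Tk_T}=\cosh(y-y_k)-\cos(\phi-\phi_k).
$$

In these variables

$$
\mathcal L_k=\frac{k_T}{p_T}\big[\omega\nabla^2-2\nabla\omega\!\cdot\!\nabla D+(\nabla^2\omega)D^2\big]-2D. \tag{4}
$$

To verify this, let $h=v\cdot p/p_T$ and $h'=v'\cdot p/p_T$ for constant four-vectors $v,v'$. Direct differentiation gives

$$
h\nabla^2h'+h'\nabla^2h-2\nabla h\cdot\nabla h'=2\,v\cdot v'.
$$

Using this identity with $h'=\omega$ and with $h'=h$, one finds that Eqs. (3) and (4) agree on $v\cdot p$ and on $(v\cdot p)^2$. This determines a second-order operator that annihilates constants. In particular,

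$$
F=e^{in\phi}:\qquad \mathcal DF=-n^2\kappa\left(\frac{e^{in\phi}}{p_T^2}+\frac{e^{in\phi_k}}{k_T^2}\right). \tag{5}
$$

### 2.2 Analysis technique

Let $Q[F]$ be the sum of $F$ over the final partons per unit rapidity, with $F$ independent of $y$. We write $Q_n=Q[e^{in\phi}]$, so that $V_n=Q_n/N$. In the absence of non-flow, the two-particle cumulant used in Ref. [2] is the event average of $|V_n|^2$. We expand $Q=Q^{(0)}+Q^{(1)}+Q^{(2)}+\cdots$ in the cross section and proceed in two steps.

**Step-I: one collision.** Parton 1 leaves $x_1$ in the direction $\phi$. Parton 2 leaves $x_2=x_1+a$. Put

$$
\theta_a=\phi-\arg a,\qquad c_a=\cos\theta_a,\qquad s_a=\sin\theta_a .
$$

The meeting condition $x_1+\tau e=x_2+\tau e_2$ requires $c_a>0$ and gives

$$
\tau=\frac{|a|}{2c_a},\qquad e_2=-e\,e^{-2i\theta_a},\qquad d^2a=\tau\omega\,d\tau\,d\phi_2 . \tag{6}
$$

At this point $\partial_y\omega=0$, and

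$$
\omega=2c_a^2,\qquad \partial_\phi\omega=-2s_ac_a,\qquad \nabla^2\omega=2s_a^2. \tag{7}
$$

Insert Eq. (2) into Eq. (1) and integrate with $\tau\,d\tau\,d^2x$. The flux factor $\omega$ cancels against the Jacobian, leaving

$$
Q^{(1)}[F]=\int d^2x_1\,d^2a\;\rho(x_1)\rho(x_1+a)\int_{\tau>\tau_0}\frac{d\phi}{2\pi}\,\frac{\langle\mathcal DF(p_1,p_2)\rangle}{4\pi\tau^2}. \tag{8}
$$

In the small-angle cascade the two terms of Eq. (3) contribute equally. The last factor of Eq. (8) can then be replaced by

$$
\frac{\kappa}{\pi|a|^2}\Big\langle\frac{\mathcal L_{p_2}F(p_1)}{p_{1T}\,p_{2T}}\Big\rangle. \tag{9}
$$

**Step-II: two collisions.** Linearizing the right side of Eq. (1) about $f^{(0)}$ gives

$$
Q^{(2)}=\int \tau\,d\tau\,d^2x\,dP\,f^{(1)}S,\qquad S=\int dK\,(p\cdot k)f^{(0)}_k\,\mathcal DF .
$$

The correction $f^{(1)}$ is the first-order collision term transported along straight rays. Exchanging the order of integration therefore gives $Q^{(2)}[F]=Q^{(1)}[\psi]$. Here $\psi(X,p)=\int_0^\infty S\,d\ell/p_T$ is integrated along the future ray from $X$, and $\ell$ is the transverse path length.

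Place the first collision at $(\tau,x,\eta=0)$ and give the outgoing parton an arbitrary direction $(y,\phi)$. Along its ray,

$$
\tau'^2=\tau^2+\ell^2+2\tau\ell\cosh y,\qquad \cosh(y-\eta')=\frac{d\tau'}{d\ell}.
$$

It meets a parton emitted at $x_3=x+B$ when $\zeta\equiv\ell e-B$ equals $\tau'e^{i\phi_3}$. The condition $|\zeta|^2=\tau'^2$ is linear in $\ell$, with solution

$$
\ell=\frac{Z}{2w},\qquad Z=|B|^2-\tau^2,\qquad w=B\cdot e+\tau\cosh y .
$$

Since $Z<0$ implies $w>0$, a future meeting occurs exactly when both $Z$ and $w$ are positive. The Jacobian is $d^2x_3=\tau'\omega'\,d\ell\,d\phi_3$, where $\omega'$ refers to the second collision. It again cancels the flux, so

$$
Q^{(2)}[F]=Q^{(1)}[\psi],\qquad
\psi(X,p)=\int d^2x_3\,\rho(x_3)\,\Theta(Z)\,\Theta(w)\,\frac{\langle\mathcal DF(p,p_3)\rangle}{2\pi\tau'^2}. \tag{10}
$$

The averages in Eq. (10) are over $p_{3T}$. Equations (8) and (10) hold for any bounded elastic cross section, including that of AMPT at any $\mu$, and for the operator (3). They include the gain and loss terms of both collisions and the motion out of the transverse plane.

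It follows that $Q^{(1)}$ and $Q^{(2)}$ depend on the geometry only through the autocorrelations

$$
C(a)=\int d^2x\,\rho(x)\rho(x+a),\qquad C(a,b)=\int d^2x\,\rho(x)\rho(x+a)\rho(x+b).
$$

By rotation invariance, only their $n$th angular harmonics contribute to $Q_n$.

## 3. Results and Discussions

**First order.** The function $C(a)$ is even. Hence all odd flow harmonics vanish at first order, for every cross section and at every $p_T$. This extends the loss-term result of Ref. [14] to the full collision term. A related rule at linear order in the eccentricity appears in Ref. [12]. A first-order $v_3$, as found in Refs. [11,15], requires a further ingredient such as a position-dependent spectrum or screening mass.

The small-angle cascade obeys a stronger rule. For $F=p_T^me^{in\phi}$, Eqs. (4) and (7) show that the average in Eq. (9) is $e^{in\phi}$ times

$$
M_{m-2}\Big[m^2-n^2-\tfrac12(n-m)^2e^{2i\theta_a}-\tfrac12(n+m)^2e^{-2i\theta_a}\Big]-2mM_{m-1}M_{-1}.
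$$

As $\tau_0\to0$, the angle $\theta_a$ covers $(-\pi/2,\pi/2)$, and the integral vanishes for all even $n\ge4$. The cutoff affects only $|a|<2\tau_0$, where the $n$th harmonic of $C$ is $O(|a|^n)$. For $n\ge2$ we therefore have

$$
Q^{(1)}[p_T^me^{in\phi}]=-\delta_{n2}\,\frac{\kappa(m+2)^2M_{m-2}}{4\pi}\int d^2a\,\frac{e^{2i\arg a}}{|a|^2}\,C(a)+O(\tau_0^n). \tag{11}
$$

A general weight in $p_T$ is obtained by replacing $m$ with $D$. For a smooth spectrum $G\propto dN/d^2p_T$, integration by parts gives

$$
\frac{V_2^{(1)}(p_T)}{V_2^{(1)}}=\frac{G''-3G'/p_T+4G/p_T^2}{4M_{-2}\,G}. \tag{12}
$$

Thus a single small-angle collision produces neither $v_3$ nor $v_4$, whatever the geometry.

**Second order.** Let $b=x_3-x_1$, and define $\theta_b$, $c_b$ and $s_b$ as in Step-I. Put $r=|a|/|b|$ and $U=c_a-rc_b$, and define

$$
\begin{aligned}
P_1&=2\big[(in\,c_ac_b-2Us_b-2s_ac_b)^2-2Uc_a\big],\\
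P_2&=4c_b^2,\\
P_3&=2(-1)^ne^{-2in\theta_b}\big[U^2(in\,c_b+2s_b)^2-2Uc_a\big].
\end{aligned} \tag{13}
$$

The complete second-order term of the small-angle cascade is

$$
\boxed{\,Q_n^{(2)}=-\frac{n^2\kappa^2}{\pi^3}\int\frac{d^2a\,d^2b}{|a|^2|b|^2}\,C(a,b)\int_\Omega d\phi\,e^{in\phi}\big[M_{-4}P_1+M_{-3}M_{-1}P_2+M_{-2}^2P_3\big]\,} \tag{14}
$$

where $\Omega$ is defined by $c_b>0$, $U>0$ and $|a|>2\tau_0c_a$. The angular integrand is a trigonometric polynomial, so the three-point kernel is elementary.

To derive Eq. (14), insert Eq. (5) into Eq. (10):

$$
\psi=-\frac{n^2\kappa}{2\pi}\int d^2x_3\,\rho(x_3)\,\Theta(Z)\Theta(w)\big[p_T^{-2}H_1+M_{-2}H_3\big],
\qquad H_1=\frac{e^{in\phi}}{\tau'^2},\quad H_3=\frac{e^{in\phi_3}}{\tau'^2}.
$$

We must apply $\mathcal L_{p_2}$ to $\psi$ at fixed $X$.

The derivatives may be taken under the integral, for the following reason. The quantity $Z$ is independent of $p$. The functions $H_j$ vanish like $w^2$ as $w\to0$, so $\Theta(w)$ produces no surface term. Moreover,

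$$
|\nabla w|^2=Z+w(\tau\cosh y-B\cdot e),\qquad \partial_\ell^{\,i}H_j=O\big((1+\ell)^{-2-i}\big).
$$

On bounded sets, the second derivatives of $H_j$ are therefore $O(1/(Z+w))$, and hence $O(1/[Z+(B\times e)^2])$. This bound lies in $L^q(d^2B)$ for $1<q<3/2$, uniformly in the direction of $p$. The derivatives are thus uniformly integrable, which justifies the exchange.

We now evaluate the derivatives at $p=p_1$, where $y=0$. Here Eq. (6) applies to $b$ as well as to $a$. It gives $\tau'=|b|/(2c_b)$, $w=|b|c_b$ and $e^{i\phi_3}=-e\,e^{-2i\theta_b}$. Set

$$
T=\tan\theta_b,\qquad u=\ell/\tau'=1-\tau/\tau'=U/c_a .
$$

The conditions $w>0$ and $Z>0$ become $c_b>0$ and $U>0$. First derivatives in $y$ vanish, and

$$
\partial_\phi w=-wT,\qquad \nabla^2w=2\tau-w,\qquad 2\tau/w=(1-u)(1+T^2).
$$

Differentiating $\zeta=Ze/(2w)-B$ gives

$$
\partial_\phi\zeta=\ell e\,(T+i),\qquad \nabla^2\zeta=\ell e\,(T+i)\,[2T-(1-u)(T-i)].
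$$

At the point in question $\zeta=\tau'e\,(T+i)/(T-i)$, so

$$
\partial_\phi\ln\zeta=u(T-i),\qquad \nabla^2\ln\zeta=u(1+T^2).
$$

Since $\ln\zeta=\ln\tau'+i\phi_3$, it follows that

$$
\begin{aligned}
\partial_\phi H_1&=(in-2uT)H_1,\\
\nabla^2H_1&=\big[(in-2uT)^2-2u(1+T^2)\big]H_1,\\
\nabla^2H_3&=\big[u^2(in+2T)^2-2u(1+T^2)\big]H_3 .
\end{aligned}
$$

By Eq. (4), the average in Eq. (9) applied to $p_T^{-2}H_1+M_{-2}H_3$ is

$$
M_{-4}\big[\omega\nabla^2H_1+4\,\partial_\phi\omega\,\partial_\phi H_1+4H_1\nabla^2\omega\big]+4M_{-3}M_{-1}H_1+M_{-2}^2\,\omega\nabla^2H_3 .
$$

Substituting Eq. (7) and $\tau'^{-2}=4c_b^2/|b|^2$ gives Eqs. (13) and (14).

The integral converges absolutely. On $\Omega$ the $P_j$ are bounded. The constraints $0<c_a<|a|/2\tau_0$ and $0<c_b<|b|/2\tau_0$ make the singularities at $a=0$ and $b=0$ integrable.

**Dependence on the starting time.** Let $R$ be the rms radius of $\rho$ and $L=\ln(R/\tau_0)$. As $\tau_0\to0$,

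$$
Q_n^{(2)}=-\frac{4n^2W_n\kappa^2}{\pi^2}\,(M_{-4}+M_{-3}M_{-1})\,L\int d^2b\,\frac{e^{in\arg b}}{|b|^2}\,C(0,b)+O(1), \tag{15}
$$

where $W_n=\int_{-\pi/2}^{\pi/2}\cos^2\theta\cos n\theta\,d\theta$. In particular $W_2=\pi/4$, $W_3=4/15$ and $W_4=0$.

To prove this, replace $C(a,b)$ by its $n$th harmonic, which is Lipschitz and vanishes at the origin. For $|a|>|b|$, the constraint $c_b<1/r$ leaves an angular range $O(|b|/|a|)$. That region therefore contributes $O(1)$.

For $|a|<|b|$, we set $a=0$ in $C$, and $r=0$ in the $P_j$ and in the condition $U>0$. The error in the angular integral is $O(|a|)$, which is integrable against $d|a|\,d|b|/(|a||b|)$. The remaining radial integral runs from $2\tau_0c_a$ to $|b|$. It gives $L$ plus integrable logarithms.

The coefficient of $L$ involves a uniform average over $\theta_a$, denoted by a bar. With primes denoting $\theta_b$ derivatives,

$$
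e^{in\theta_b}\bar P_1=(e^{in\theta_b}c_b^2)''+4e^{in\theta_b}c_b^2,\qquad
e^{in\theta_b}\bar P_3=(-1)^n(e^{-in\theta_b}c_b^2)''.
$$

The total derivatives integrate to zero over $|\theta_b|<\pi/2$. Adding the $P_2$ term gives Eq. (15).

The logarithm has a simple origin. Early collisions modify the spectrum more strongly where the density is higher. This removes the symmetry between the two partners of a later collision and allows odd harmonics.

**Smooth overlap region.** We describe the O+O overlap by a weakly deformed Gaussian with eccentricities $\mathcal E_n=-\int x^n\rho\big/\!\int|x|^n\rho$. Define

$$
\gamma=\frac{\kappa M_{-2}N}{\pi R^2},\qquad \lambda=\frac{M_{-4}+M_{-3}M_{-1}}{M_{-2}^2}\ge2 .
$$

At lowest order in the deformation, and for $\tau_0\ll R$, the harmonics through order $\gamma^2$ are

$$
\begin{aligned}
V_2&=\mathcal E_2\Big[\tfrac14\gamma+\gamma^2\big(\tfrac23\lambda L+d_2\big)\Big],\\
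V_3&=\mathcal E_3\,\gamma^2\Big(\tfrac{\sqrt6}{30}\lambda L+d_3\Big),\\
V_4&=d_4\,\gamma^2\big(\mathcal E_4-\tfrac32\mathcal E_2^2\big).
\end{aligned} \tag{16}
$$

The $d_n$ stay bounded as $\tau_0\to0$. They are fixed by Eq. (14), but we have not reduced them to closed form.

For the derivation choose units with $R^2=2$ and take

$$
\rho=\frac N{2\pi}e^{-|x|^2/2}\,(1+\delta_n\,\mathrm{Re}\,x^n).
$$

Then $\mathcal E_2=-2\delta_2$ and $\mathcal E_3=-8\sqrt{2/\pi}\,\delta_3$. Let $\xi_i$ be the positions of the two or three sources relative to their centroid. After integration over the centroid, each autocorrelation is proportional to

$$
e^{-\sum|\xi_i|^2/2}\Big(1+\delta_n\,\mathrm{Re}\sum\xi_i^n\Big).
$$

Explicitly,

$$
C(a)=\frac{N^2}{4\pi}e^{-|a|^2/4}\Big(1+\frac{\delta_2}{2}\mathrm{Re}\,a^2\Big),
$$

$$
C(0,b)=\frac{N^3}{12\pi^2}e^{-|b|^2/3}\Big(1+\frac{2\delta_2}{3}\mathrm{Re}\,b^2+\frac{2\delta_3}{9}\mathrm{Re}\,b^3\Big).
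$$

The integral in Eq. (11) is then $-N^2\mathcal E_2/(4R^2)$. The integral in Eq. (15) is $-N^3\mathcal E_2/(6\pi R^4)$ for $n=2$ and $-\sqrt6\,N^3\mathcal E_3/(288R^4)$ for $n=3$. These values give the first two lines of Eq. (16).

For $n=4$ take $\rho\propto e^{-|x|^2/2+\delta_2\mathrm{Re}\,x^2}(1+\delta_4\mathrm{Re}\,x^4)$, for which $\mathcal E_4=-24\delta_4-6\delta_2^2$. Two or three complex numbers with zero sum satisfy $\sum\xi_i^4=\frac12(\sum\xi_i^2)^2$. The fourth harmonic of both autocorrelations is therefore proportional to

$$
\delta_4+\tfrac12\delta_2^2=-\tfrac1{24}\big(\mathcal E_4-\tfrac32\mathcal E_2^2\big).
$$

This step does not use the small-angle limit. For this profile the ratio $-3/2$ holds through second order for every cross section. In hydrodynamics, by contrast, the linear and nonlinear terms have separate response coefficients [18].

The second-order $v_4$ does not vanish identically. Consider three narrow, equally spaced, collinear sources with yields $\nu_1,\nu_2,\nu_3$ and total length $d>4\tau_0$. Only the two orderings with source 2 in the middle contribute to the coefficient of $\nu_1\nu_2\nu_3$. They have $r=1/2$ and $\theta_a=\theta_b$. The $e^{-4i\theta_b}$ coefficients of $P_1$, $P_2$ and $P_3$ are $-r^2/2$, $0$ and $-(1-r)^2/2$. For sources on the real axis, the coefficient of $\nu_1\nu_2\nu_3$ in $Q_4^{(2)}$ is then $16\kappa^2(M_{-4}+M_{-2}^2)/(\pi^2d^4)>0$.

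**Clustered oxygen.** Oxygen is often modeled as a tetrahedron of $\alpha$ particles [19]. Let $\rho$ consist of identical round spots, each with yield $\nu$. One such spot, or any pair of them, is invariant under a rotation by $\pi$. All terms involving only one or two spots therefore cancel in $Q_3$.

Only triples of distinct spots remain, and the kernel is continuous on them. The limit of narrow spots can thus be taken in Eq. (14). The result is independent of the spot profile, and of $\tau_0$ as long as $2\tau_0$ is smaller than the separations.

Put $\chi=\arg a-\arg b$, $z=e^{2i\theta_b}$ and $\Delta=e^{-i\chi}-r$. For $0<\chi<\pi$, the domain $\Omega$ is $\theta_*<\theta_b<\pi/2$, with $\tan\theta_*=(r-\cos\chi)/\sin\chi$. For $n=3$, Eq. (13) becomes

$$
\begin{aligned}
P_1&=-\tfrac18\big[(7e^{-i\chi}-2r)z+(2r-e^{i\chi})\bar z+6\cos\chi\big]^2-4Uc_a,\\
P_2&=2+z+\bar z,\\
P_3&=\bar z^{\,3}\Big\{\tfrac18\big[\Delta z+5\bar\Delta\bar z+5\Delta+\bar\Delta\big]^2+4Uc_a\Big\},
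\end{aligned}
$$

with $4Uc_a=2\,\mathrm{Re}(e^{-i\chi}\Delta z)+2-2r\cos\chi$.

Take spots at $A_j=(d/\sqrt3)\,e^{2\pi ij/3}$ and, optionally, a fourth at the origin $O$. The four-spot case represents a central collision of two aligned tetrahedra of edge $d$, seen face-on. Under the symmetries of the triangle, its 24 ordered triples form four classes of six. Table 1 lists one triple from each class, together with

$$
I_j=\mathrm{Re}\Big[e^{3i\arg b}\int_{\theta_*}^{\pi/2}e^{3i\theta_b}P_j\,d\theta_b\Big].
$$

Each entry follows by integrating the above polynomials term by term.

**Table 1.** Ordered triples, weights $g=d^4/(|a|^2|b|^2)$ and angular integrals.

| $(x_1,x_2,x_3)$ | $r$ | $\chi$ | $\theta_*$ | $e^{3i\arg b}$ | $g$ | $I_1$ | $I_2$ | $I_3$ |
|---|---|---|---|---|---|---|---|---|
| $A_0,A_2,A_1$ | $1$ | $\frac\pi3$ | $\frac\pi6$ | $i$ | 1 | $\frac{57\sqrt3}{70}$ | $-\frac{2\sqrt3}{5}$ | $-\frac{2\sqrt3}{5}$ |
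| $O,A_2,A_1$ | $1$ | $\frac{2\pi}3$ | $\frac\pi3$ | $1$ | 9 | $\frac{8-3\sqrt3}{210}$ | $\frac{8-6\sqrt3}{15}$ | $\frac{40-16\sqrt3}{35}$ |
| $A_1,O,A_2$ | $\frac1{\sqrt3}$ | $\frac\pi6$ | $-\frac\pi6$ | $i$ | 3 | $-\frac{209\sqrt3}{210}$ | $-\frac{2\sqrt3}{5}$ | $\frac{62\sqrt3}{105}$ |
| $A_2,A_1,O$ | $\sqrt3$ | $\frac\pi6$ | $\frac\pi3$ | $-1$ | 3 | $\frac{536-285\sqrt3}{210}$ | $\frac{6\sqrt3-8}{15}$ | $\frac{16-12\sqrt3}{105}$ |

Equation (14) now reads

$$
Q_3^{(2)}=-\frac{54\kappa^2\nu^3}{\pi^3d^4}\sum_{\rm rows}g\,\big(M_{-4}I_1+M_{-3}M_{-1}I_2+M_{-2}^2I_3\big).
$$

The first row alone gives the triangle, and all four rows give the tetrahedron:

$$
Q_{3,\rm tri}^{(2)}=-\frac{27\sqrt3\,\kappa^2\nu^3}{35\pi^3d^4}\big[57M_{-4}-28M_{-3}M_{-1}-28M_{-2}^2\big], \tag{17}
$$

$$
Q_{3,\rm tet}^{(2)}=\frac{54\,\kappa^2\nu^3}{35\pi^3d^4}\big[(223\sqrt3-280)M_{-4}+(140\sqrt3-112)M_{-3}M_{-1}-(376-108\sqrt3)M_{-2}^2\big]. \tag{18}
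$$

Hölder's inequality gives $M_{-4}\ge M_{-3}M_{-1}\ge M_{-2}^2$. The bracket in Eq. (17) is therefore at least $M_{-4}$. The bracket in Eq. (18) is at least $(471\sqrt3-768)M_{-2}^2$, which is also positive.

Both configurations have $\mathcal E_3=-1$. For every spectrum, the triangle emits preferentially through its sides, as in hydrodynamics, while the tetrahedron emits toward its outer vertices. In a dilute clustered system, $\mathcal E_3$ therefore does not determine even the sign of $V_3$. Any other orientation is obtained from the same finite sum over triples.

**Comparison with the AMPT trends.** At fixed geometry and spectrum, the leading terms scale as $v_2\propto N$ and $v_3,v_4\propto N^2$. Where $G\propto p_T^{-\beta}$, Eq. (12) gives $v_2(p_T)\propto(\beta+2)^2/p_T^2$, which falls with $p_T$. The weak multiplicity dependence and the rising $v_2(p_T)$ of Ref. [2] are therefore not features of a dilute small-angle cascade at fixed geometry. They must involve other effects, such as the change of geometry with centrality, large-angle or repeated scattering, the hadronic stage, or non-flow.

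Our results are coefficients of the expansion in the cross section, and we do not claim that the series converges. They refer to partons and omit finite-multiplicity correlations. Truncating Eq. (16) requires $\lambda\gamma L\ll1$, and the small-angle formulas require $p_0\gg\mu$. These conditions suit a sparse minijet cascade such as that of default AMPT. They are not expected to hold in central string-melting events, so the formulas do not replace simulations in comparisons with LHC data.

## 4. Conclusions

We have obtained the complete second-order term of the anisotropic flow in a boost-invariant elastic parton cascade with arbitrary initial geometry. For small-angle scattering it is the elementary three-point formula (14), which gives the leading $v_3$ and $v_4$ and the first correction to $v_2$. In a smooth overlap region, $v_3$ grows as $\gamma^2\ln(R/\tau_0)$ with a closed-form coefficient. For identical $\alpha$ clusters the logarithm cancels, and the sign of $V_3$ depends on the arrangement of the clusters. These results provide exact low-opacity benchmarks for the transport calculations used to interpret O+O collisions.
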